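# A counting proof of flip-graph non-convexity for once-punctured polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pournin and Wang proved that one puncture, or one reflex vertex, can make a shortest flip sequence between two triangulations of a polygon remove an arc common to both. Their proof uses a decomposition lemma for three-dimensional triangulations and hyperbolic volume. We prove all three of their theorems, with explicit bounds, by counting flips in the plane.

## 1. Introduction

Polygons are simple, and no vertex has angle $\pi$. Let $Z$ be a finite subset of a polygon $P$ that contains its vertices. A triangulation of $P$ with vertex set $Z$ is viewed as its set of arcs, including the sides of $P$. In the *flip-graph* $\mathcal F(P,Z)$, two triangulations are adjacent when they differ by one arc, that is, when a *flip* exchanges the diagonals of a convex quadrilateral.

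The triangulations containing an arc $\varepsilon$ induce a subgraph $\mathcal F_\varepsilon(P,Z)$. This subgraph is *strongly convex* if it contains every shortest path of $\mathcal F(P,Z)$ between two of its vertices. We omit $Z$ from the notation when it is the vertex set of $P$.

Sleator, Tarjan and Thurston [4] proved that $\mathcal F_\varepsilon(P)$ is strongly convex when $P$ is convex. Pournin and Wang [2] showed that this can fail when two interior points (*punctures*) are added. In [3] they settled the case of one puncture. Following them, call $P$ *balanced* with respect to a point $o$ if, among the open half-planes bounded by lines through $o$, none contains more than $3/2$ times as many vertices of $P$ as another.

**Theorem 1.** *Let $P$ be a polygon with vertex set $X$. In each of the following cases there is an arc $\varepsilon$ such that $\mathcal F_\varepsilon(P,Z)$ is not strongly convex in $\mathcal F(P,Z)$.*

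* **(a)** *$P$ is convex, $|X|\ge 2000$, and $Z=X\cup\{o\}$ for a suitably chosen interior point $o$.*
* **(b)** *$P$ is convex, $|X|\ge 21000$, and $Z=X\cup\{o\}$, where $o$ is any interior point with respect to which $P$ is balanced.*
* **(c)** *$P$ has exactly one reflex vertex $o$ and is balanced with respect to it, $|X|\ge 21000$, and $Z=X$.*

With "$|X|$ large enough" in place of the explicit bounds, these are Theorems 1.1–1.3 of [3]. To my knowledge, [3] contains the only previous proof. It turns a shortest path into a three-dimensional triangulation and cuts this using an extension of the decomposition lemmas of [2]. It then embeds one piece in $\mathbb H^3$ and estimates volumes of ideal tetrahedra.

**What is new.** We use a different pair of triangulations, for which the required lower bound is a direct count. The only lemma in that count looks at the fourth vertex of a flipped quadrilateral. Nothing three-dimensional is needed, and no result of [2], [3] or [4] is used. The count gives the explicit bounds above. It also gives polygons with one reflex vertex in which keeping a common arc costs linearly many additional flips (Theorem 2).

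**What is borrowed.** The outer plan comes from [3]. This includes passing to a subpolygon with one reflex vertex, using as a shortcut an ear whose tip sees every vertex, building the triangulations from fans and zigzags, and placing the puncture where two chords cross. Flipping towards a fan is the classical upper-bound argument of [4]. Large fans are also used to constrain the order of flips by Dorfer [1].

## 2. The example

Fix $m\ge1$ and put $n=4m$. A *model polygon* $Q$ has $2m+3n+8=14m+8$ vertices, in the cyclic order

$$
o,\quad \underbrace{\ell_m,\dots,\ell_0}_{L},\quad \underbrace{x_n,\dots,x_0,\ b_0,\dots,b_m}_{B},\quad c,\quad \underbrace{d,\ s_0,\dots,s_n,\ y_1,\dots,y_n}_{D},\quad r .
$$

We require that two non-consecutive vertices span a diagonal of $Q$ if and only if they are not a *forbidden pair*. The forbidden pairs are those in

$$
L\times D,\qquad B\times\{r\},\qquad L\times\{r\}.
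$$

For example, put the five groups $L,B,\{c\},D,\{r\}$ on a circle with centre $o$, close to the five vertices of a regular pentagon. Then $o$ is the only reflex vertex.

Two diagonals of a simple polygon cross exactly when their endpoints alternate along the boundary. We may therefore picture $Q$ as a convex polygon in which the forbidden pairs may not be joined.

Let $\varepsilon=b_md$, the diagonal that cuts off $c$. A *bridge* is a diagonal between $B$ and $D$ other than $\varepsilon$. We define two triangulations by listing their diagonals.

The triangulation $T^-$ has:

* the diagonal $\varepsilon$;
* $m+3n+2$ bridges, namely $s_0b_j$ $(0\le j\le m)$, $x_0s_j$ $(0\le j\le n)$, and the edges of the zigzag path $x_0\,y_1\,x_1\,y_2\cdots y_n\,x_n$;
* the diagonals $x_n\ell_i$ $(1\le i\le m)$, $ox_n$ and $oy_n$.

The triangulation $T^+$ has:

* the diagonal $\varepsilon$;
* $2m+2n+2$ diagonals that we call *targets*, namely $\ell_0x_i$ $(0\le i<n)$, $rd$, $rs_n$, $ry_i$ $(1\le i<n)$, and the edges of the zigzag path $\ell_0\,b_0\,\ell_1\,b_1\cdots\ell_m\,b_m$;
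* the diagonals $ds_j$ $(1\le j\le n)$, $ob_m$ and $od$.

Each list has $2m+3n+5$ pairwise non-crossing diagonals and no forbidden pair, so each defines a triangulation of $Q$. Their only common diagonal is $\varepsilon$. Note that $T^+$ has no bridge, and that the targets are exactly its diagonals with an endpoint in $L\cup\{r\}$.

**Theorem 2.** *Let $Q$ be a model polygon.*

1. *There is a path of length $24m+12$ from $T^-$ to $T^+$ in $\mathcal F(Q)$.*
2. *Every path from $T^-$ to $T^+$ in $\mathcal F_\varepsilon(Q)$ has length at least $24m+3+m/3$.*

*In particular, for $m\ge28$ every shortest path from $T^-$ to $T^+$ removes $\varepsilon$.*

**Proof of part 1.** Starting from $T^-$, perform these $m+n+3$ flips in order.

* Flip $\varepsilon$, creating $cs_0$.
* Flip $s_0b_m,\dots,s_0b_0$, creating $cb_{m-1},\dots,cb_0,cx_0$.
* Flip $cs_0$, creating $x_0d$.
* Flip $x_0s_0,\dots,x_0s_{n-1}$, creating $ds_1,\dots,ds_n$.

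Call the result $T'$. Both $T'$ and $T^+$ contain $ds_1,\dots,ds_n$, so they differ only inside the polygon obtained by deleting $s_0,\dots,s_{n-1}$. A triangulation of that polygon has $2m+2n+5$ diagonals. Of these, $m+1$ are incident to $c$ in $T'$, and none are in $T^+$.

Unless all the diagonals are incident to $c$, some triangle at $c$ has a diagonal as its edge opposite $c$. Flipping that edge adds a diagonal at $c$. The flip is allowed because $c$ is in no forbidden pair. Taking both $T'$ and $T^+$ to the fan at $c$ in this way gives a path of total length

$$
(m+n+3)+(m+2n+4)+(2m+2n+5)=24m+12. \qquad\blacksquare
$$

## 3. The lower bound

We now prove part 2. The *vertices of a flip* are the four vertices of its quadrilateral. Any two of them are joined by an arc just before or just after the flip, so they are not a forbidden pair. In particular:

> $(\ast)$ A flip that removes a bridge has no vertex in $L\cup\{r\}$.

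Also, no flip within $\mathcal F_\varepsilon(Q)$ has $c$ as a vertex.

### Undoing a zigzag

**Lemma 3.** *Let $C$ be either $L$ or $D$. Let $p_0,\dots,p_k\in B$ be consecutive vertices of $Q$, and let $q_1,\dots,q_k\in C$ be distinct. Suppose that a triangulation $T$ has the triangles $\Delta_i=p_{i-1}p_iq_i$ for $1\le i\le k$, and that $T$ joins $q_i$ to no vertex of $B$ other than $p_{i-1}$ and $p_i$.*

*Consider a path in $\mathcal F_\varepsilon(Q)$ from $T$ to a triangulation that has none of the $\Delta_i$. Then at least $k/3$ distinct diagonals appear along it that are not in $T$ and that join either $B$ to $C$, or $o$ to some $p_j$.*

**Proof.** For each $i$, take a flip that destroys $\Delta_i$, and let $v$ be its fourth vertex. This flip has a vertex in $B$ and a vertex in $C$, so $v\in B\cup C\cup\{o\}$.

If $v\in B$, put $e_i=vq_i$. This arc is not in $T$, by hypothesis.

If $v\notin B$, let $e_i$ be the diagonal that the flip creates. It crosses an edge of $\Delta_i$, so it is not in $T$. The side $p_{i-1}p_i$ cannot be flipped, so $e_i$ is $vp_{i-1}$ or $vp_i$.

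In both cases $e_i$ is a diagonal of the required kind. It shares a vertex with $\Delta_i$ and has exactly one endpoint in $B$. A vertex of $B$ lies in at most two of the triangles $\Delta_1,\dots,\Delta_k$, and any other vertex lies in at most one. So each diagonal equals $e_i$ for at most three values of $i$. $\blacksquare$

### The count

Fix a path from $T^-$ to $T^+$ in $\mathcal F_\varepsilon(Q)$. We sort its flips into three kinds.

* For each bridge of $T^-$, the first flip that removes it is an *opening* flip.
* For each target, the last flip that creates it is a *closing* flip.
* All other flips are *extra*.

By $(\ast)$, no flip is both opening and closing. So there are exactly

$$
(m+3n+2)+(2m+2n+2)=23m+4
$$

opening and closing flips. It remains to show that the number $E$ of extra flips is at least $4m/3-1$. We distinguish three cases.

**Case 1: at least two opening flips create a diagonal of the form $ob_j$.**

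Let $T$ be the triangulation just after the first such flip. Its diagonal $ob_j$ crosses every bridge with an endpoint among $x_0,\dots,x_n$. So each opening flip after $T$ removes one of $s_0b_0,\dots,s_0b_m$. There are therefore at most $m+1$ opening flips after $T$.

By assumption there is at least one. Since it is a first removal, some $s_0b_i$ belongs to $T$. This bridge crosses all of $ds_1,\dots,ds_n$, so these $n$ diagonals of $T^+$ are created after $T$. They are not targets, so the flips that create them are not closing. Hence

$$
E\ge n-(m+1)=3m-1 .
$$

**Case 2: the diagonal $o\ell_0$ never appears.**

Apply Lemma 3 to $T^-$ and its triangles $x_{i-1}x_iy_i$ $(1\le i\le n)$, with $C=D$. We obtain at least $n/3$ diagonals not in $T^-$, each of which is a bridge or has the form $ox_j$. None of them is in $T^+$, so for each we can choose a flip that removes it. These flips are not opening, because the diagonals are not in $T^-$.

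Suppose that one of the chosen flips is closing. By $(\ast)$ it removes some $ox_j$, so it creates a target that crosses $ox_j$. The targets at $r$ do not cross $ox_j$. The target is not incident to $\ell_0$ either, since $o$ and $\ell_0$ would then be vertices of the same flip and $o\ell_0$ would appear.

So the target is an edge of the zigzag of $T^+$. It crosses all of $ox_0,\dots,ox_n$ and is never removed again. Thus no later flip removes a diagonal of the form $ox_j$.

It follows that at most one of the chosen flips is closing, and

$$
E\ge n/3-1=4m/3-1 .
$$

**Case 3: some triangulation $T$ on the path contains $o\ell_0$, and Case 1 does not hold.**

By $(\ast)$, a flip is extra whenever it creates a diagonal that has an endpoint in $L$ and is not in $T^+$.

The triangulation $T$ contains $o\ell_0$ and $m-1$ diagonals of the polygon $o,\ell_m,\dots,\ell_0$. These $m$ diagonals have both endpoints in $L\cup\{o\}$, so they belong to neither $T^-$ nor $T^+$. Creating them takes $m$ extra flips.

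The triangles $b_{i-1}b_i\ell_i$ $(1\le i\le m)$ of $T^+$ are all crossed by $o\ell_0$. Apply Lemma 3 to them, with $C=L$, following the path backwards from $T^+$ to $T$. We obtain at least $m/3$ diagonals not in $T^+$ that appear between $T$ and $T^+$. Each joins $B$ to $L$ or has the form $ob_j$, so none is among the previous $m$.

Each of these diagonals is created by some flip of the path. This is clear if it is not in $T^-$. If it is in $T^-$, then it is some $x_n\ell_i$ with $i\ge1$, which crosses $o\ell_0$ and so is created again after $T$.

Choose one creating flip for each diagonal. The chosen flips that create a diagonal between $B$ and $L$ are extra. Those that create some $ob_j$ are not closing, and at most one of them is opening, because Case 1 does not hold. Hence

$$
E\ge m+m/3-1=4m/3-1 .
$$

The three cases are exhaustive, so the path has length at least $(23m+4)+(4m/3-1)=24m+3+m/3$. This proves Theorem 2. $\blacksquare$

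## 4. Proof of Theorem 1

It remains to find a model polygon inside $P$. Let $o$ be an interior point of a convex polygon $P$, or the only reflex vertex of a polygon $P$. Put $Z=X\cup\{o\}$. Let $\theta\in[0,2\pi)$ be the counterclockwise angle about $o$, measured from a chosen ray. If $o$ is a reflex vertex, this ray must lie in the exterior angle at $o$.

The segments from $o$ to the other vertices triangulate $P$. In the reflex case, this holds because the bisector of the angle at $o$ cuts $P$ into two convex pieces. So $\theta$ orders the other vertices as the boundary of $P$ does. If two vertices satisfy $0<\theta(v)-\theta(u)<\pi$, then the part of $P$ between the segments $ou$ and $ov$ has no reflex vertex and is therefore convex.

Below, an inequality involving sets of vertices must hold for every choice of their elements.

**Lemma 4.** *Suppose that $X\setminus\{o\}$ contains sets $L,B,D$ and vertices $c,r$ such that $|L|\ge29$, $|B|\ge142$, $|D|\ge226$, and*

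$$
\begin{gathered}
\theta(L)<\theta(B)<\theta(c)<\theta(D)<\theta(r),\\
\theta(c)-\theta(L)<\pi,\qquad \theta(D)-\theta(B)<\pi,\qquad \theta(r)-\theta(c)<\pi,\\
\theta(D)-\theta(L)>\pi,\qquad \theta(r)-\theta(B)>\pi .
\end{gathered}
$$

*Then $\mathcal F_e(P,Z)$ is not strongly convex for some arc $e$.*

**Proof.** Discard vertices until $L,B,D$ have exactly $29$, $142$ and $226$ elements. These are their sizes in a model polygon with $m=28$. Join the chosen vertices in order of $\theta$, and join the first and the last to $o$. This gives a polygon $Q\subseteq P$ that is triangulated by the segments from $o$ and contains no point of $Z$ besides its vertices.

Let $u,v\ne o$ be vertices of $Q$. If $0<\theta(v)-\theta(u)<\pi$, then the part of $Q$ between $ou$ and $ov$ is inscribed in a convex polygon, so $uv$ is a side or a diagonal of $Q$. If $\theta(v)-\theta(u)>\pi$, then $uv$ passes through the exterior angle of $Q$ at $o$, so it is not contained in $Q$. Hence $Q$ is a model polygon with $m=28$.

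Extend the sides of $Q$ to a triangulation of $P$ with vertex set $Z$. Let $A$ be the set of its arcs that are not diagonals of $Q$. The map $T\mapsto A\cup T$ identifies $\mathcal F(Q)$ with the subgraph of $\mathcal F(P,Z)$ induced by the triangulations containing $A$.

Take a shortest path from $A\cup T^-$ to $A\cup T^+$ in $\mathcal F(P,Z)$. By Theorem 2, it cannot keep all the arcs of $A\cup\{\varepsilon\}$. So it removes an arc $e$ common to its two ends. $\blacksquare$

**Proof of Theorem 1(a).** Since $|X|\ge8\cdot227$, we can choose vertices $w_0,\dots,w_7$ in counterclockwise order, with at least $226$ vertices strictly between any two consecutive ones. Indices are taken modulo $8$. Let $o$ be the crossing point of $w_0w_4$ and $w_2w_6$.

Call an odd index $i$ *wide* if the counterclockwise angle at $o$ from $w_i$ to $w_{i+4}$ is at least $\pi$. At least one of $1,5$ is wide, and so is at least one of $3,7$. Shifting all indices by an even number does not change $o$, so we may assume that $1$ and $3$ are wide.

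Measure $\theta$ from the ray $ow_0$. Put $c=w_4$ and $r=w_7$, and let

* $L$ be the set of vertices strictly between $w_0$ and $w_1$;
* $B$ be the set of vertices strictly between $w_2$ and $w_3$;
* $D$ be the set of vertices strictly between $w_5$ and $w_6$.

The three upper bounds on angles in Lemma 4 hold because $\theta(c)=\pi$ and $\theta(w_6)-\theta(w_2)=\pi$. The two lower bounds hold because $1$ and $3$ are wide. So Lemma 4 applies. $\blacksquare$

**Proof of Theorem 1(b) and (c).** We count only the $N\ge20999$ vertices other than $o$. Call a line through $o$ *generic* if it contains none of them. Since $P$ is balanced, each side of a generic line contains between $2N/5$ and $3N/5$ vertices.

Choose the ray $\theta=0$ on a generic line, and rotate this line through a half-turn. It sweeps each vertex once, and at most two vertices at a time. So for $i=1,\dots,8$ it has a generic position at which the number of vertices swept is within $1$ of $iN/9$.

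These eight lines and the initial one cut the plane into sectors $W_1,\dots,W_{18}$, numbered by increasing $\theta$. With indices modulo $18$, the sector $W_{i+9}$ is opposite $W_i$. Let $u_i$ be the number of vertices in $U_i=W_i\cup W_{i+1}$. Then

$$
u_i+u_{i+9}\ge \frac{2N}{9}-2
\qquad\text{and}\qquad
|u_i-u_{i+9}|\le \frac N5 .
$$

The second inequality compares the half-planes $W_i\cup\dots\cup W_{i+8}$ and $W_{i+2}\cup\dots\cup W_{i+10}$. It follows that $u_i\ge N/90-1\ge226$ for every $i$.

Choose $j\in\{1,2\}$ such that $W_j$ contains at least $29$ vertices. Take sets of the sizes required by Lemma 4, and two further vertices, as follows:

$$
L\subset W_j,\qquad B\subset U_{j+3},\qquad c\in U_{j+7},\qquad D\subset U_{j+10},\qquad r\in U_{j+14}.
$$

All the sectors used have index at most $17$, so these five groups are in increasing order of $\theta$.

For the pairs $(L,c)$, $(B,D)$ and $(c,r)$, the sector indices differ by at most $8$, so the angles differ by less than $\pi$. For the pairs $(L,D)$ and $(B,r)$, the sector indices differ by at least $10$, so the angles differ by more than $\pi$. So Lemma 4 applies. $\blacksquare$

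## References

[1] J. Dorfer, *Flip distance between triangulations of convex polygons is NP-complete*, arXiv:2602.22874 (2026).

[2] L. Pournin and Z. Wang, *Strong convexity in flip-graphs*, arXiv:2106.08012.

[3] L. Pournin and Z. Wang, *Flip-graph non-convexity for once-punctured polygons*, arXiv:2609.01412 (2026).

[4] D. Sleator, R. Tarjan and W. Thurston, *Rotation distance, triangulations, and hyperbolic geometry*, Journal of the American Mathematical Society 1 (1988), 647–681.
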